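\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathsf m}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\bh}{\mathbf h}

\begin{document}

\title[Tame modules of type $B_N$]{Tame modules of quantum affine algebras of type $B_N$:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brito and Mukhin that the irreducible tame modules of a quantum affine algebra of type $B_N$ are the tensor products of extended snake modules, together with the path formula for their $q$-characters. The main tool is a criterion in terms of poles of $\ell$-weights. It also shows that an irreducible tame module is thin, special and anti-special in every untwisted type.
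\end{abstract}

\maketitle

\section{Introduction}

Among the irreducible finite-dimensional modules of a quantum affine algebra, the most accessible are those with a basis of joint eigenvectors of the Cartan currents. They are called tame. A tame module is called thin if the eigenvalues separate the basis vectors. In type $A$ the two notions agree, by the work of Nazarov and Tarasov on Yangians \cite{NT98}. In type $B$, Hernandez \cite{H07} proved that minimal affinizations are thin. Mukhin and Young \cite{MY12} then found the larger family of snake modules and wrote their $q$-characters as sums over non-overlapping paths.

Brito and Mukhin \cite[Theorems 4.10 and 5.2]{BM17} completed the picture in type $B_N$. They proved that tame, thin, and being a tensor product of extended snake modules (one for each lattice of spectral parameters) are equivalent properties of an irreducible module. They also proved that these modules are special and anti-special, and that the path formula holds for them. One direction of their proof uses the criterion \cite[Theorem 3.4]{MY12} and extends the path lemmas of \cite[Section 5]{MY12}. The other uses the type $A$ classification, a separate treatment of $B_2$, and an induction on the rank with several cases and subcases.

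We prove all of these statements, see Theorems \ref{t:char} and \ref{t:main}, from the defining relations and the basic facts recalled in Section \ref{s:background}. We use no results on snakes, no classification in type $A$ (not even for $\mathfrak{sl}_2$), and no induction on the rank. The description by tableaux in \cite[Section 6]{BM17} is a separate matter and is not discussed here.

The proof rests on one observation. The order of the pole of an $\ell$-root $A_\xi$ at $\eta$ is skew-symmetric in $\xi$ and $\eta$. Hence, if double poles never occur, two moves available at the same monomial cannot affect each other. This gives a criterion valid for every $\g$: a simple module is tame, or equivalently thin, exactly when its highest monomial lies in a set of monomials with simple poles and exponents $0,\pm1$ that is closed under the moves, see Theorem \ref{t:general}. The equivalence of tame and thin in all types was stated as an expectation in \cite{BM17}, and we know of no earlier proof.

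In type $B_N$ we cut each path into its halves. The pole orders then count half-paths, so it is easy to see that the poles are simple for an extended snake. For the converse, the same observation shows that two consecutive factors of a tame highest monomial cannot both move through the same cell. The inequalities defining extended snakes are read off from this.

Several ingredients come from earlier work. The moves are those of the algorithm of \cite{FM01}, and our criterion is modelled on that of \cite{MY12}, whose second hypothesis it shows to be unnecessary. The halves of a path already appear in the definition of paths in \cite{MY12}. Our root operators are the simplest case of those of Young \cite{Y15}, cf.\ \cite[Proposition 3.3]{MY12}. Closed sets of monomials were used by Freitas and Mukhin \cite{FrM26} to define seed monomials for quantum toroidal $\mathfrak{gl}_n$. They exclude intersecting paths by means of double poles and construct the resulting modules explicitly. Poles also mark the possible moves in the crystal representations of \cite{LY20}. The exchange of independent moves is an argument familiar from chip-firing games \cite{BLS91}.

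Section \ref{s:background} fixes the notation. Section \ref{s:general} contains the criterion. In Section \ref{s:snakes} we apply it to extended snakes, and in Section \ref{s:tame} we show that there are no other tame modules.

\section{Background}\label{s:background}

\subsection{Quantum affine algebras}
Let $\g$ be a complex simple Lie algebra with Cartan matrix $(c_{ij})_{i,j\in I}$, $I=\{1,\dots,N\}$. Let $r_i$ be the coprime positive integers for which $B_{ij}=r_ic_{ij}$ is symmetric. Let $q\in\C^*$ not be a root of unity, and put $q_i=q^{r_i}$ and $[n]=(q^n-q^{-n})/(q-q^{-1})$.

All $U_q(\hat\g)$-modules are finite-dimensional and of type $1$. The Drinfeld generators $x^\pm_{i,r}$, $k_i^{\pm1}$, $h_{i,s}$ ($r\in\Z$, $s\in\Z\setminus\{0\}$) act on them, and the $k_i$, $h_{i,s}$ commute with each other. The Cartan currents are
\[
\phi_i^\pm(z)=\sum_{r}\phi^\pm_{i,r}z^r=k_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{s>0}h_{i,\pm s}z^{\pm s}\Big).
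\]
Put $\psi_{i,r}=(\phi^+_{i,r}-\phi^-_{i,r})/(q_i-q_i^{-1})$. We use the relations
\begin{gather}
k_jx^\pm_{i,r}k_j^{-1}=q^{\pm B_{ij}}x^\pm_{i,r},\qquad [h_{j,s},x^\pm_{i,r}]=\pm\frac{[sB_{ij}]}{s}\,x^\pm_{i,r+s},\label{e:hx}\\
[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\psi_{i,r+s},\label{e:xx}\\
x^-_{i,r+1}x^-_{j,s}-q^{-B_{ij}}x^-_{j,s}x^-_{i,r+1}=q^{-B_{ij}}x^-_{i,r}x^-_{j,s+1}-x^-_{j,s+1}x^-_{i,r},\label{e:quad}
\end{gather}
and the relation $[x^-_{i,r},x^-_{j,s}]=0$ for $B_{ij}=0$.

\subsection{Finite-dimensional representations and $q$-characters}
A \emph{monomial} is a Laurent monomial $m$ in variables $Y_\xi$, $\xi=(i,a)\in I\times\C^*$. We write $u_\xi(m)$ for the exponent of $Y_\xi$, and call $m$ \emph{dominant} (\emph{anti-dominant}) if all exponents are $\ge0$ ($\le0$). Set
\[
\gamma^m_i(z)=\prod_{a\in\C^*}\Big(q_i\,\frac{1-aq_i^{-1}z}{1-aq_iz}\Big)^{u_{i,a}(m)}.
\]
For a module $V$, let $V_m$ be the joint generalized eigenspace on which the eigenvalue of each $\phi_i^\pm(z)$ is the expansion of $\gamma_i^m(z)$ in powers of $z^{\pm1}$. If $V_m\ne0$, then $m$ is an \emph{$\ell$-weight} of $V$. By \cite{FR99}, $V=\bigoplus_mV_m$, and $\chi_q(V)=\sum_m(\dim V_m)\,m$ is multiplicative on tensor products.

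The module $V$ is \emph{tame} if the Cartan currents are diagonalizable on it, and \emph{thin} if $\dim V_m\le1$ for all $m$. It is \emph{special} (\emph{anti-special}) if $\chi_q(V)$ has exactly one dominant (anti-dominant) monomial.

The simple modules are the highest $\ell$-weight modules $L(m_+)$ with $m_+$ dominant \cite[Chapter 12]{CP94}. For $V=L(m_+)$, let $V^0=V_{m_+}$ be the highest weight line and put $V^{n+1}=\sum_{i,r}x^-_{i,r}V^n$. Then $V=\bigoplus_{n\ge0}V^n$, each $V_m$ lies in one $V^n$, and $x^+_{i,r}V^n\subset V^{n-1}$. We write $V^{\le n}=V^0\oplus\dots\oplus V^n$. By simplicity, no nonzero vector of $V^n$ with $n>0$ is killed by all $x^+_{i,r}$. Likewise, a joint eigenvector of the Cartan currents killed by all $x^-_{i,r}$ spans the lowest weight line.

For $\xi=(i,a)$ put $\xi_\pm=(i,aq_i^{\pm1})$. The \emph{$\ell$-roots}
\[
A_\xi=Y_{\xi_-}Y_{\xi_+}\prod_{c_{ji}=-1}Y_{j,a}^{-1}\prod_{c_{ji}=-2}Y_{j,aq^{-1}}^{-1}Y_{j,aq}^{-1}\prod_{c_{ji}=-3}Y_{j,aq^{-2}}^{-1}Y_{j,a}^{-1}Y_{j,aq^2}^{-1}
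\]
are algebraically independent \cite{FR99}, and
\begin{equation}\label{e:gammaA}
\gamma_j^{A_\xi}(z)=q^{B_{ij}}\,\frac{1-q^{-B_{ij}}az}{1-q^{B_{ij}}az}.
\end{equation}
When $\xi$ is used to label an $\ell$-root, we call it a \emph{cell}.

\subsection{Poles}
For a cell $\xi=(i,a)$, the order of the pole of $\gamma_i^m$ at $z=a^{-1}$ is
\[
d_\xi(m)=u_{\xi_-}(m)-u_{\xi_+}(m).
\]
We say that $m$ has \emph{simple poles} if $d_\xi(m)\le1$ for all $\xi$. By \eqref{e:gammaA},
\begin{equation}\label{e:skew}
d_{j,b}(A_{i,a})=\delta_{b,aq^{B_{ij}}}-\delta_{b,aq^{-B_{ij}}},\qquad\text{so that}\qquad d_\eta(A_\xi)=-d_\xi(A_\eta).
\end{equation}
Expanding $\gamma_i^m$ in partial fractions, we see that the eigenvalue of $\psi_{i,r}$ on $V_m$ is
\begin{equation}\label{e:psi}
\sum_a p_{i,a}(r)\,a^r,
\end{equation}
where $p_{i,a}$ is a polynomial of degree exactly $d_{i,a}(m)-1$ if $d_{i,a}(m)>0$, and is zero otherwise.

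\section{Thin modules and tame modules}\label{s:general}
In this section $\g$ is arbitrary and $V=L(m_+)$.

\subsection{Moves and closed sets}
A monomial $m$ \emph{can be lowered} at $\xi$ if $(u_{\xi_-}(m),u_{\xi_+}(m))=(1,0)$, and \emph{can be raised} at $\xi$ if this pair is $(0,-1)$. The corresponding \emph{moves} are $m\mapsto mA_\xi^{-1}$ and $m\mapsto mA_\xi$. They are inverse to each other.

A set $\M$ of monomials is \emph{closed} if it is stable under lowering and raising moves, and its elements have simple poles and exponents in $\{0,\pm1\}$. For $m$ in a closed set, $d_\xi(m)=1$ holds if and only if $m$ can be lowered or raised at $\xi$.

\begin{lemma}\label{l:commute}
Let $\M$ be closed and let $m\in\M$.
\begin{enumerate}[(i)]
\item If $m$ can be lowered at two distinct cells $\xi,\eta$, then $d_\xi(A_\eta)=0$ and $mA_\xi^{-1}$ can be lowered at $\eta$. If $m$ can be raised at both, then $d_\xi(A_\eta)=0$ and $mA_\xi$ can be raised at $\eta$.
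\item If two sequences of lowering moves start at $m$ and have no cell in common, then the second can be performed after the first.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{e:skew}, $d_\eta(mA_\xi^{-1})=1+d_\xi(A_\eta)$ and $d_\xi(mA_\eta^{-1})=1-d_\xi(A_\eta)$. Both numbers are at most $1$, so $d_\xi(A_\eta)=0$ and $d_\eta(mA_\xi^{-1})=1$. If $mA_\xi^{-1}$ could be raised at $\eta$, then $A_\xi$ would contain $Y_{\eta_-}Y_{\eta_+}$, forcing $\xi=\eta$. So it can be lowered at $\eta$. The proof for raising is the same.

For (ii), let $\xi$ be the first cell of the first sequence. By (i), the move at $\xi$ stays available all along the second sequence and commutes with each of its moves. So the second sequence can be performed from $mA_\xi^{-1}$, and we conclude by induction on the length of the first.
\end{proof}

\subsection{Root operators}
For $\xi=(i,a)$, let $e^\pm_\xi$ act on each $V_m$ as $x^\pm_{i,0}$ followed by the projection to $V_{mA_\xi^{\pm1}}$.

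\begin{lemma}\label{l:operators}
Suppose that the Cartan currents are diagonalizable on $V^{\le n+1}$.
\begin{enumerate}[(i)]
\item We have $x^+_{i,r}=\sum_aa^re^+_{i,a}$ on $V^{\le n+1}$ and $x^-_{i,r}=\sum_aa^re^-_{i,a}$ on $V^{\le n}$.
\item Each $\ell$-weight $m$ of $V^{\le n}$ has simple poles, and $[e^+_\xi,e^-_\eta]=\delta_{\xi\eta}c_\xi(m)$ on $V_m$. The scalar $c_\xi(m)$ is nonzero if and only if $d_\xi(m)=1$.
\item On $V^{\le n-1}$ we have $(e^-_\xi)^2=0$. If $d_\xi(A_\eta)=0$, then $e^-_\xi e^-_\eta$ is a multiple of $e^-_\eta e^-_\xi$ there.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X_r:V_m\to V_{m'}$ be a component of $x^\pm_{i,r}$ between two $\ell$-weight spaces of $V^{\le n+1}$. Let $\lambda_{j,s}$ be the eigenvalue of $h_{j,s}$ on $V_{m'}$ minus that on $V_m$. By \eqref{e:hx}, $\lambda_{j,s}X_r=\pm s^{-1}[sB_{ij}]X_{r+s}$. Suppose that not all $X_r$ vanish. Taking $j=i$ and $s=1$, we get $X_r=a^rX_0$ for some $a\in\C^*$. Then $\lambda_{j,s}=\pm s^{-1}[sB_{ij}]a^s$. Together with the relation for $k_j$, this says that $m'=mA_{i,a}^{\pm1}$, see \eqref{e:gammaA}. This proves (i).

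Substitute (i) into \eqref{e:xx} and compare with \eqref{e:psi}. The functions $r^ps^{p'}a^rb^s$ of $(r,s)\in\Z^2$ are linearly independent, so all $p_{i,a}$ are constant and (ii) follows. In the same way \eqref{e:quad} gives
\[
(a-q^{-B_{ij}}b)\,e^-_{i,a}e^-_{j,b}=(q^{-B_{ij}}a-b)\,e^-_{j,b}e^-_{i,a}.
\]
For $(i,a)=(j,b)$ this gives $(e^-_{i,a})^2=0$. If $B_{ij}\ne0$ and $d_{i,a}(A_{j,b})=0$, both coefficients are nonzero by \eqref{e:skew}. If $B_{ij}=0$, the two operators commute.
\end{proof}

\begin{lemma}\label{l:diag}
If the Cartan currents are diagonalizable on $V^{\le n}$ and all $\ell$-weights of $V^{\le n}$ have simple poles, then the Cartan currents are diagonalizable on $V^{n+1}$.
\end{lemma}
\begin{proof}
Let $F(t)=\sum_sF_st^s$ be a polynomial with simple nonzero roots, vanishing at each $a$ such that $d_{i,a}(m)=1$ for some $i$ and some $\ell$-weight $m$ of $V^{\le n}$. Put $X=\sum_sF_sx^-_{i,r+s}$. By \eqref{e:xx} and \eqref{e:psi}, $X$ commutes with every $x^+_{j,p}$ on $V^{\le n}$. Thus, if $l\le n$ and $XV^{l-1}=0$, then $XV^l\subset V^{l+1}$ is killed by all $x^+_{j,p}$ and so is zero. By induction $XV^n=0$, for all $i$ and $r$.

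Let $v\in V^n$ be a joint eigenvector. We have shown that the sequence $r\mapsto x^-_{i,r}v$ satisfies a linear recurrence with simple characteristic roots. Hence $x^-_{i,r}v=\sum_aa^rv_a$ for some vectors $v_a$. By \eqref{e:hx} each nonzero $v_a$ is a joint eigenvector, and these vectors span $V^{n+1}$.
\end{proof}

\begin{lemma}\label{l:closed}
If $V$ is tame, then its $\ell$-weights form a closed set.
\end{lemma}
\begin{proof}
By Lemma \ref{l:operators}(ii), the finite set $\M$ of $\ell$-weights has the following property:
\begin{equation}\label{e:property}
\text{if $m\in\M$, then $d_\xi(m)\le1$, and equality implies $mA_\xi\in\M$ or $mA_\xi^{-1}\in\M$.}
\end{equation}
Suppose that an element of $\M$ has an exponent $\ge2$, at $(i,a)$ say, and write $u_s=u_{i,aq_i^{2s}}$. We can choose $a$ so that $u_s\le1$ on $\M$ for all $s>0$. Choose $m\in\M$ and $s>0$ with $u_0(m)\ge2$, $u_s(m)\le0$, and $s$ as small as possible. Since $u_{s-1}(m)-u_s(m)\le1$, we have $s\ge2$, $u_{s-1}(m)=1$ and $u_s(m)=0$. Let $\xi=(i,aq_i^{2s-1})$. Then $u_{s-1}(mA_\xi)=2$, so $mA_\xi\notin\M$ and therefore $mA_\xi^{-1}\in\M$. This monomial has $u_0\ge2$ and $u_{s-1}=0$, contradicting the choice of $s$.

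Thus all exponents are $\le1$. The substitution $Y_{i,a}\mapsto Y_{i,a^{-1}}^{-1}$ sends $A_{i,a}$ to $A_{i,a^{-1}}^{-1}$ and preserves \eqref{e:property}, so all exponents are also $\ge-1$. Now if $m\in\M$ can be lowered at $\xi$, then $mA_\xi$ has an exponent $2$, and \eqref{e:property} gives $mA_\xi^{-1}\in\M$. Raising is treated likewise.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{t:general}
Let $\g$ be of any type and let $m_+$ be dominant. The following are equivalent: $L(m_+)$ is tame; $L(m_+)$ is thin; $m_+$ belongs to a closed set.

If they hold, the $\ell$-weights of $L(m_+)$ are exactly the monomials obtained from $m_+$ by sequences of lowering moves, and $L(m_+)$ is special and anti-special.
\end{thm}
\begin{proof}
Thin modules are tame. In view of Lemma \ref{l:closed}, it remains to assume that $m_+$ lies in a closed set $\M$ and to prove everything else. We show by induction on $n$ that every $\ell$-weight $m$ of $V^n$ satisfies:
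\begin{enumerate}[(a)]
\item $m\in\M$ and $\dim V_m=1$;
\item for every cell $\xi$: \ $m$ can be raised at $\xi$ $\iff$ $e^+_\xi V_m\ne0$ $\iff$ $e^-_\xi V_{mA_\xi}\ne0$.
\end{enumerate}
This is clear for $n=0$. Assume it up to $n$. By Lemma \ref{l:diag}, we may use Lemma \ref{l:operators}.

\smallskip
\emph{Claim. Let $v\in V_m\subset V^n$ and suppose that $e^+_\zeta e^-_\xi v\ne0$. Then $m$ can be lowered at $\xi$, and $mA_\xi^{-1}$ can be raised at $\zeta$.}

If $m$ could be raised at $\xi$, then $v$ would lie in the image of $e^-_\xi$ by (a) and (b), giving $e^-_\xi v=0$. So it cannot, and $e^+_\xi v=0$. If $\zeta=\xi$, it follows that $c_\xi(m)\ne0$. Thus $d_\xi(m)=1$, and $m$ can be lowered at $\xi$, as claimed. If $\zeta\ne\xi$, then $e^-_\xi e^+_\zeta v\ne0$. Applying (b) to $m$ and to $mA_\zeta A_\xi^{-1}$, we see that $mA_\zeta$ can be lowered at both $\zeta$ and $\xi$. The claim now follows from Lemma \ref{l:commute}(i).

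\smallskip
Let $m'$ be an $\ell$-weight of $V^{n+1}$. Then
\begin{equation}\label{e:span}
V_{m'}=\sum_\xi e^-_\xi V_{m'A_\xi}.
\end{equation}
Every nonzero vector of $V^{n+1}$ has a nonzero image under some $e^+_\zeta$. So the claim shows that $m'\in\M$, that $m'$ can be raised at $\xi$ whenever the summand $\xi$ is nonzero, and that $m'$ can be raised at $\zeta$ whenever $e^+_\zeta V_{m'}\ne0$.

Conversely, let $\eta$ be any cell at which $m'$ can be raised. Consider a nonzero summand of \eqref{e:span} with $\xi\ne\eta$. By Lemma \ref{l:commute}(i), $d_\xi(A_\eta)=0$ and $m'A_\xi$ can be raised at $\eta$. By (a), (b) and Lemma \ref{l:operators}(iii),
\[
e^-_\xi V_{m'A_\xi}=e^-_\xi e^-_\eta V_{m'A_\xi A_\eta}\subset e^-_\eta V_{m'A_\eta}.
\]
Hence $V_{m'}=e^-_\eta V_{m'A_\eta}$, and this space has dimension one. Moreover, $m'A_\eta$ cannot be raised at $\eta$, so $e^+_\eta e^-_\eta$ acts on $V_{m'A_\eta}$ as $c_\eta(m'A_\eta)\ne0$. Thus $e^+_\eta V_{m'}\ne0$. The induction is complete, and $V$ is thin.

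By (b), every $\ell$-weight other than $m_+$ is obtained from another one by a lowering move. In particular it is not dominant, so $V$ is special. The $\ell$-weights form a closed set by Lemma \ref{l:closed}, so they are exactly the monomials obtained from $m_+$ by lowering moves. An element of a closed set is anti-dominant if and only if it cannot be lowered anywhere. For an $\ell$-weight $m$ this means, by (b), that all $x^-_{i,r}$ kill $V_m$, that is, $V_m$ is the lowest weight line. So $V$ is anti-special.
\end{proof}

\section{Extended snake modules}\label{s:snakes}
From now on $\g$ is of type $B_N$, $N\ge2$, so that $r_i=2$ for $i<N$ and $r_N=1$. All congruences are modulo $4$.

\subsection{Definition}
Let
\[
\X=\{(i,k): i<N,\ k\text{ even}\}\cup\{(N,k): k\text{ odd}\}\subset I\times\Z.
\]
We fix $c\in\C^*$ and write $Y_{i,k}$, $A_{j,l}$ for $Y_{i,cq^k}$, $A_{j,cq^l}$. Until Theorem \ref{t:main} we only consider monomials in the $Y_{i,k}$ with $(i,k)\in\X$. They can have poles only at the cells $(j,l)\in I\times2\Z$, and we use only these cells. With $Y_{0,l}=1$, we have
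\begin{equation}\label{e:AB}
\begin{gathered}
A_{j,l}=Y_{j,l-2}Y_{j,l+2}Y_{j-1,l}^{-1}Y_{j+1,l}^{-1}\quad(j\le N-2),\\
A_{N-1,l}=Y_{N-1,l-2}Y_{N-1,l+2}Y_{N-2,l}^{-1}Y_{N,l-1}^{-1}Y_{N,l+1}^{-1},\qquad A_{N,l}=Y_{N,l-1}Y_{N,l+1}Y_{N-1,l}^{-1}.
\end{gathered}
\end{equation}

Let $(i,k),(i',k')\in\X$, and put $\delta=\delta_{iN}$, $\delta'=\delta_{i'N}$. Following \cite{BM17}, $(i',k')$ is in \emph{extended snake position} to $(i,k)$ if one of the following holds:
\begin{enumerate}[(E1)]
\item $k'-k\ge4+2|i'-i|-\delta-\delta'$ and $k'-k\equiv2(i'-i)-\delta-\delta'$;
\item $k'-k\ge2N+2+2|N-i-i'|-\delta-\delta'$.
\end{enumerate}
A sequence $(i_t,k_t)_{1\le t\le T}$ in $\X$ is an \emph{extended snake} if each term after the first is in extended snake position to the preceding one.

It is easier to work with the two even integers
\[
\alpha=k+4N-2-2i+\delta,\qquad \beta=k+2i-\delta
\]
attached to $(i,k)$. We have $\alpha+\beta=2k+4N-2$. If $i=N$, then $\alpha=\beta$. If $i<N$, then $\alpha-\beta\equiv2$ and $2\le\alpha-\beta\le4N-6$. We write $\alpha',\beta'$ and $\alpha_t,\beta_t$ for the integers attached to $(i',k')$ and $(i_t,k_t)$.

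\begin{lemma}\label{l:position}
The point $(i',k')$ is in extended snake position to $(i,k)$ if and only if
\begin{equation}\label{e:S}
\alpha<\alpha',\quad\beta<\beta',\quad\text{and, if $\alpha'\equiv\beta$, also}\quad\alpha'-\beta\ge4N,\quad\alpha<\beta'.
\end{equation}
\end{lemma}
\begin{proof}
Put $\mu=\min(\alpha'-\alpha,\beta'-\beta)=k'-k-2|i'-i|+|\delta'-\delta|$. The congruence in (E1) says that $\alpha'\not\equiv\beta$, and it implies $\mu\equiv2\delta\delta'$. The inequality in (E1) says that $\mu\ge4-2\delta\delta'$. So (E1) is equivalent to $\alpha'\not\equiv\beta$ and $\mu>0$.

Condition (E2) says that $\alpha'-\beta\ge4N$ and $\beta'-\alpha\ge4-2\delta-2\delta'$. This implies $\alpha<\beta'$ (for $i=i'=N$ use the first inequality), and hence \eqref{e:S}. Conversely, if $\alpha'\equiv\beta$, then $\beta'-\alpha\equiv2\delta+2\delta'$, so \eqref{e:S} implies (E2).
\end{proof}

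\subsection{Half-paths and configurations}
A \emph{half-path} is a map $h:\{0,\dots,N\}\to2\Z$ with $|h(j)-h(j-1)|=2$ for $1\le j\le N$. It \emph{starts} at $h(0)$, \emph{ends} at $h(N)$, and \emph{passes through} the points $(j,h(j))$. Its \emph{class} is $h(0)$ modulo $4$. Since $h(j)+2j\equiv h(0)$, half-paths with a common point have the same class. Put
\[
\m(h)=Y_{N,\,(h(N-1)+h(N))/2}^{\,(h(N-1)-h(N))/2}\ \prod_{j=1}^{N-1}Y_{j,\,h(j)}^{\,(h(j-1)+h(j+1)-2h(j))/4}.
\]
If $h(j-1)=l$, then $h(j)=l\pm2$. To \emph{flip} $h$ at the cell $(j,l)$ is to replace this value by $l\mp2$. The result is a half-path if and only if $j=N$ or $h(j+1)=l$. The flip is \emph{lowering} if the value increases. By \eqref{e:AB}, a lowering flip at $\xi$ multiplies $\m(h)$ by $A_\xi^{-1}$.

Fix an extended snake $(i_t,k_t)_{1\le t\le T}$ and let $m_+=\prod_tY_{i_t,k_t}$. Consider lists of half-paths
\[
\bh=(f_1,g_1,f_2,g_2,\dots,f_T,g_T),\qquad f_t(0)=\alpha_t,\quad g_t(0)=\beta_t,
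\]
in which $g_t$ is omitted when $i_t=N$. Such a list is a \emph{configuration} if, whenever $h$ precedes $h'$ in it,
\begin{enumerate}[(C1)]
\item $h(N)\le h'(N)$;
\item if $h$ and $h'$ have the same class, then $h(j)<h'(j)$ for $0\le j<N$.
\end{enumerate}
In particular, at most one half-path passes through any point $(j,l)$ with $j<N$. Let $\m(\bh)$ be the product of the $\m(h)$ over the list. Since $f_t$ and $g_t$ have different classes, \eqref{e:S} shows that
\begin{equation}\label{e:far}
\text{neighbours in the list which have the same class start at least $4N$ apart.}
\end{equation}

\begin{lemma}\label{l:top}
The half-paths
\[
f_t^+(j)=\alpha_t-2j,\qquad g_t^+(j)=\max(\beta_t-2j,\ \alpha_t-4N+2+2j)
\]
form a configuration $\bh^+$ with $\m(\bh^+)=m_+$. Every configuration is obtained from $\bh^+$ by lowering flips which pass only through configurations.
\end{lemma}
\begin{proof}
We have $\m(f_t^+)=Y_{N,\alpha_t-2N+1}$ and $\m(g_t^+)=Y_{i_t,k_t}Y_{N,\alpha_t-2N+1}^{-1}$, so $\m(\bh^+)=m_+$. The sequences $\alpha_t$ and $\beta_t$ increase strictly. The half-paths $f_t^+$ and $g_t^+$ end at $\alpha_t-2N$ and $\alpha_t-2N+2$, which gives (C1).

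For $t<t'$ and $j<N$ we have $g_t^+(j)\le f_t^+(j)<f_{t'}^+(j)$ and $g_t^+(j)<g_{t'}^+(j)$. To finish (C2), we must show that $\alpha_t<\beta_{t'}$ when $t<t'$, $i_{t'}<N$ and $\alpha_t\equiv\beta_{t'}$. If not, then $\beta_s<\beta_{s+1}\le\alpha_s$ for all $t\le s<t'$. So $i_s<N$, and \eqref{e:S} gives $\alpha_{s+1}\not\equiv\beta_s$, that is, $\alpha_{s+1}\equiv\alpha_s$. Then $\alpha_t\equiv\alpha_{t'}\not\equiv\beta_{t'}$, a contradiction.

In any configuration $\bh$ we have $f_t\ge f_t^+$ pointwise. Also $g_t(N)\ge f_t(N)+2\ge g_t^+(N)$, whence $g_t\ge g_t^+$. Suppose that $\bh\ne\bh^+$, and let $h$ be the first half-path of $\bh$ which differs from its counterpart $h^+$. Among the $j$ with $h(j)>h^+(j)$, that is, $h(j)\ge h^+(j)+4$, choose one with $h(j)$ maximal. By maximality, $h$ takes the value $h(j)-2$ at the neighbours of $j$. So decreasing $h(j)$ by $4$ gives a half-path $\tilde h$ with $h^+\le\tilde h\le h$. It satisfies (C1) and (C2) with the earlier half-paths because $h^+$ does, and with the later ones because $h$ does. Repeating this step, we reach $\bh^+$.
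\end{proof}

\begin{lemma}\label{l:flip}
For every configuration $\bh$ and cell $\xi$ we have $d_\xi(\m(\bh))\le1$. Equality holds if and only if flipping one of the half-paths at $\xi$ gives a configuration.
\end{lemma}
\begin{proof}
Let $\xi=(j,l)$. Say that a half-path $h$ \emph{blocks} $\xi$ if either $j<N$, $h(j)=l\pm2$ and $h(j+1)\ne l$, or $j=N$ and $h(N)=l$. The definition of $\m(h)$ gives
\[
d_\xi(\m(\bh))=\#\{h\in\bh: h(j-1)=l\}-\#\{h\in\bh: h\text{ blocks }\xi\}.
\]
The first number is at most $1$. It remains to assume that $h\in\bh$ has $h(j-1)=l$, and to show that the flip of $h$ at $\xi$ gives a configuration if and only if no half-path blocks $\xi$.

Let $j<N$. The flip gives a configuration if and only if $h(j+1)=l$ and no other half-path passes through $(j,l\pm2)$. In this case nothing blocks $\xi$. Conversely, suppose that nothing blocks $\xi$. Then $h(j+1)=l$. If another half-path $h'$ passes through $(j,l\pm2)$, then also $h'(j+1)=l$, so $j+1=N$. By (C1), a half-path listed between $h$ and $h'$ would end at $l$ too. This is impossible, because both points $(N-1,l\pm2)$ are taken. So $h$ and $h'$ are neighbours of the same class. But $|h(N-2)-h'(N-2)|\le4$, so they start at most $4N-4$ apart, contrary to \eqref{e:far}.

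Let $j=N$. Only (C1) is at stake. If some half-path ends at $l$, then (C1) cannot hold for both values $h(N)=l\pm2$. Suppose that none ends at $l$, and let $h(N)=l-2$; the other case is symmetric. A later half-path $h'$ ending at $l-2$ would have the class of $h$ and satisfy $h'(N-1)\le l=h(N-1)$, contrary to (C2). So all later half-paths end at $l+2$ or beyond, and the flip preserves (C1).
\end{proof}

\subsection{The $q$-character of an extended snake module}

\begin{thm}\label{t:char}
Let $(i_t,k_t)_{1\le t\le T}$ be an extended snake and let $m_+=\prod_tY_{i_t,k_t}$. Then $L(m_+)$ is thin, special and anti-special, and
\begin{equation}\label{e:char}
\chi_q(L(m_+))=\sum_{\bh}\m(\bh),
\end{equation}
where $\bh$ runs over all configurations. A lowering flip from one configuration to another is a lowering move of the corresponding monomials.
\end{thm}
\begin{proof}
Let $\M$ be the set of monomials $\m(\bh)$. Their exponents lie in $\{0,\pm1\}$. Indeed, for $j<N$ only a half-path through $(j,k)$ contributes to the exponent of $Y_{j,k}$. The exponent of $Y_{N,k}$ receives at most $+1$ from a half-path through $(N-1,k+1)$, and at most $-1$ from one through $(N-1,k-1)$.

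By Lemma \ref{l:flip}, the elements of $\M$ have simple poles, and a move at $\xi$ is available exactly when a flip at $\xi$ is. The two go in the same direction, since otherwise the flip would produce an exponent $\pm2$. Thus $\M$ is closed, and the last assertion holds. By Lemma \ref{l:top}, $\M$ consists of the monomials obtained from $m_+$ by lowering moves. So Theorem \ref{t:general} applies.

It remains to see that $\m(\bh)$ determines $\bh$. As the $A_\xi$ are algebraically independent, it determines the number of flips at each cell on the way from $\bh^+$ to $\bh$. Hence it determines the multiset $\{h(j):h\in\bh\}$ for each $j$. Conditions (C1) and (C2) then determine $\bh$.
\end{proof}

\begin{rem}
Formula \eqref{e:char} is the path formula of \cite[Theorem 4.10]{BM17}, term by term. In \cite{MY12,BM17} the two classes of half-paths are drawn on the two sides of a middle column, and the last step has length $1+\epsilon$ instead of $2$, where $0<\epsilon<1/2$. The path attached to $(i_t,k_t)$ is $f_t$ if $i_t=N$. Otherwise it is the pair $f_t,g_t$, with the modified end of $f_t$ smaller than that of $g_t$. Its monomial is the product of the monomials of its halves. A list is then a tuple of non-overlapping paths if and only if (C2) holds and the modified ends increase strictly along the list.

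The last condition is equivalent to (C1). Indeed, let $h,h'$ be consecutive in the list and put $D=h'(N-1)-h(N-1)$. Their ends differ by $D+4\kappa$, and their modified ends by $D+(2+2\epsilon)\kappa$, for some $\kappa\in\{0,\pm1\}$. If the classes differ, then $D\equiv2$, and the two numbers are nonzero and have the same sign. If the classes agree, then $D\ge4$ by \eqref{e:far}, and both conditions hold automatically.
\end{rem}

\section{Tame representations}\label{s:tame}

\subsection{The cells of a fundamental module}
We identify a cell $(j,l)$ with the interval
\[
[a,b]=[\,l-2j+2,\ l+2j-2\,].
\]
Thus cells correspond to pairs of even integers $a\equiv b$ with $0\le b-a\le4N-4$. For $(i,k)\in\X$, let $H(i,k)$ be the set of cells $[a,b]$ such that
\begin{equation}\label{e:H}
\begin{gathered}
a\le\sigma\le b\ \text{ for some $\sigma\in\{\alpha,\beta\}$ with $\sigma\equiv a$},\\
\alpha-a\le4N-4,\qquad b-\beta\le4N-4.
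\end{gathered}
\end{equation}
Let $H_\beta(i,k)$ be the subset on which $a\equiv\beta$. We have $a\le\alpha$, $b\ge\beta$ and $2l=a+b$, so
\begin{equation}\label{e:time}
k<l<k+4N-2\qquad\text{for all }(j,l)\in H(i,k).
\end{equation}

\begin{lemma}\label{l:cells}
There is a sequence of lowering moves from $Y_{i,k}$ to $Y_{i,k+4N-2}^{-1}$ whose set of cells is $H(i,k)$. There is also a sequence of lowering moves starting at $Y_{i,k}$ whose set of cells is $H_\beta(i,k)$.
\end{lemma}
\begin{proof}
We apply Lemma \ref{l:top} and Theorem \ref{t:char} with $T=1$. When lowering flips take $h^+$ to $h$, they occur exactly at the cells $(j,l)=[a,b]$ with $a\equiv h(0)$ and $h^+(j)<l<h(j)$. If $i=N$, take $f^-(j)=\alpha+2j$. If $i<N$, take
\[
f^-(j)=\min(\alpha+2j,\ \beta+4N-2-2j),\qquad g^-(j)=\beta+2j.
\]
In both cases we get a configuration with monomial $Y_{i,k+4N-2}^{-1}$, and the conditions on the cells become \eqref{e:H}. For $i=N$ we have $H_\beta=H$. For $i<N$, the configuration $(f^+,g^-)$ gives $H_\beta(i,k)$.
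\end{proof}

\subsection{Main theorem}
The sets $\X_c=\{(i,cq^k):(i,k)\in\X\}$, for $c\in\C^*/q^{2\Z}$, partition $I\times\C^*$. Accordingly, each dominant monomial is a finite product $\prod_cm_c$, where $m_c$ involves only the variables of $\X_c$.

\begin{thm}[Brito--Mukhin]\label{t:main}
Let $\g$ be of type $B_N$.
\begin{enumerate}[(i)]
\item Let $m_+=\prod_{t=1}^TY_{i_t,k_t}$ with $(i_t,k_t)\in\X$ and $k_1\le\dots\le k_T$. Then $L(m_+)$ is tame if and only if $(i_t,k_t)_{1\le t\le T}$ is an extended snake. In this case its $q$-character is \eqref{e:char}.
\item For an arbitrary dominant monomial $m_+=\prod_cm_c$, the module $L(m_+)$ is tame if and only if every $L(m_c)$ is tame. In this case $L(m_+)\cong\bigotimes_cL(m_c)$.
\item An irreducible module is tame if and only if it is thin, and it is then special and anti-special.
\end{enumerate}
\end{thm}
\begin{proof}
Part (iii) is contained in Theorem \ref{t:general}. For (ii), note that each $A_\xi$ involves the variables of a single $\X_c$. So a product of closed sets supported on different $\X_c$ is closed, and so is the set of $\X_c$-parts of the elements of a closed set. Theorem \ref{t:general} now gives the equivalence in (ii), and shows that $\chi_q(L(m_+))=\prod_c\chi_q(L(m_c))$ in the tame case. Since $L(m_+)$ is a subquotient of the tensor product, the two are isomorphic.

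In (i), the ``if'' part is Theorem \ref{t:char}. Suppose that $L(m_+)$ is tame, and let $\M$ be the closed set of its $\ell$-weights.

Call a monomial $\nu$ \emph{harmless} at $\xi$ if $u_{\xi_-}(\nu)\ge0\ge u_{\xi_+}(\nu)$. If $\nu m\in\M$, $\nu$ is harmless at $\xi$, and $m$ can be lowered at $\xi$, then $\nu m$ can be lowered at $\xi$. Indeed, its exponents at $\xi_-$ and $\xi_+$ are $\ge1$ and $\le0$, and in a closed set this forces them to be $1$ and $0$. By \eqref{e:time}, the monomials $Y_{i_s,k_s}$ with $s<t$ and $Y_{i_s,k_s+4N-2}^{-1}$ with $s>t$ are harmless at all cells of $H(i_t,k_t)$. Applying Lemma \ref{l:cells} to the factors of $m_+$, from the last to the first, we obtain
\[
\mu_t:=\prod_{s\le t}Y_{i_s,k_s}\prod_{s>t}Y_{i_s,k_s+4N-2}^{-1}\in\M\qquad\text{for all }t.
\]

Fix $t<T$. Write $(i,k)=(i_t,k_t)$ and $(i',k')=(i_{t+1},k_{t+1})$, and put $H=H(i,k)$, $H_\beta=H_\beta(i,k)$, $H'=H(i',k')$. Then $\mu_{t+1}=\nu\,Y_{i,k}Y_{i',k'}$, where $\nu$ is harmless on $H\cup H'$. The factor $Y_{i,k}$ is harmless on $H'$. The factor $Y_{i',k'}$ is harmless everywhere except at the cell
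\[
\xi_0=(i',k'-r_{i'})=[a_0,b_0],\qquad\text{where}\quad a_0=\alpha'-4N+2,\quad b_0<\beta'.
\]

\smallskip
\emph{Claim. Let $K$ be $H$ or $H_\beta$. If $\xi_0\notin K$, then $K\cap H'=\emptyset$.}

The sequences of moves given by Lemma \ref{l:cells} for $K$ and for $H'$ can each be performed starting from $\mu_{t+1}$. Suppose that they have a common cell, and let $\xi$ be the first cell of the first sequence which lies in $H'$. Stop each sequence just before it reaches $\xi$. The shortened sequences take $Y_{i,k}$ and $Y_{i',k'}$ to monomials $m$ and $m'$, both of which can be lowered at $\xi$. They have no cell in common, so $\nu mm'\in\M$ by Lemma \ref{l:commute}(ii). But $u_{\xi_-}(\nu mm')\ge2$. This contradiction proves the claim.

\smallskip
We now verify \eqref{e:S}, using \eqref{e:H} to test membership.

Suppose that $\alpha'\le\alpha$ or $\beta'\le\beta$. Then $\alpha-a_0>4N-4$ or $b_0<\beta$, so $\xi_0\notin H$. Since $\alpha+\beta\le\alpha'+\beta'$, one of the intervals $[\beta,\alpha]$, $[\beta',\alpha']$ contains the other. Take an endpoint of the smaller interval and a congruent endpoint of the larger one. The latter exists because the endpoints of an interval of either kind are incongruent unless they coincide. The larger interval has length at most $4N-6$, so the interval between the two chosen points is a cell of $H\cap H'$. This contradicts the claim. Hence $\alpha<\alpha'$ and $\beta<\beta'$.

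Now let $\alpha'\equiv\beta$. Then $a_0\not\equiv\beta$, so $\xi_0\notin H_\beta$. If $\alpha'-\beta\le4N-4$, then $[\beta,\alpha']$ is a cell of $H_\beta\cap H'$, contrary to the claim. Hence $\alpha'-\beta\ge4N$.

Finally, suppose that $\alpha'\equiv\beta$ and $\beta'\le\alpha$. Then $\beta<\beta'\le\alpha<\alpha'$, so $i,i'<N$ and $\beta'\equiv\alpha$. We have $a_0\not\equiv\beta$ and $b_0<\alpha$, so $\xi_0\notin H$. But $[\beta',\alpha]$ is a cell of $H\cap H'$, again contrary to the claim. Hence $\alpha<\beta'$.

By Lemma \ref{l:position}, $(i_{t+1},k_{t+1})$ is in extended snake position to $(i_t,k_t)$ for every $t<T$.
\end{proof}

\end{document}
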